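\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\X}{{\mathbf X}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
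\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{\textbf{Heat kernel and gradient estimates for rough kinetic SDEs
by direct summation of the parametrix series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chaudru de Raynal, Menozzi, Pesce and
Zhang on weak well-posedness, two-sided Gaussian bounds and gradient estimates
for kinetic SDEs with rough unbounded drift. It rests on a convolution
inequality for Gaussian kernels centred on a flow, in which the variance does
not depend on the number of factors. Their higher order estimates are also
recovered, under a slightly weaker assumption.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

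This paper is about the transition density of the kinetic system
\begin{equation}\label{SDE}
\left\{\begin{aligned}
\dif X^1_t&=F_1(t,X^1_t,X^2_t)\dif t+\sigma(t,X^1_t,X^2_t)\dif W_t,\\
\dif X^2_t&=F_2(t,X^1_t,X^2_t)\dif t,
\end{aligned}\right.
\end{equation}
in which $X^1$, $X^2$ and the Brownian motion $W$ take values in $\R^d$. The
coefficients are Borel functions with no regularity in time. The drift may grow
linearly, $F_1$ may be discontinuous, and the H\"older exponent of $F_2$ in its
last variable need only exceed $1/3$. Points of $\R^{2d}$ are written
$\x=(x_1,x_2)$. With $\X=(X^1,X^2)$, $\F=(F_1,F_2)$ and $a=\sigma\sigma^*/2$,
the generator of $\X$ is
\[
\cL_t=\tr\big(a(t,\cdot)\nabla^2_{x_1}\big)+\langle\F(t,\cdot),\nabla\rangle .
\]

\noindent\textbf{The Gaussian case.} For $F_1=0$, $F_2=x_1$ and $\sigma=I$, the
density was computed by Kolmogorov \cite{Ko}. It is a Gaussian centred on the
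solution of $\dot\bth=\F(\bth)$, and after a time $h$ its two components have
spread by $h^{1/2}$ and $h^{3/2}$. This motivates the notation
\[
\T_h=\begin{pmatrix}h^{1/2}I&0\\0&h^{3/2}I\end{pmatrix},\quad
|\x|_h=|\T_h^{-1}\x|,\quad |\x|_\bd=|x_1|+|x_2|^{1/3},\quad
g_\lambda(h,\x)=h^{-2d}\e^{-|\x|_h^2/(2\lambda)} .
\]

\noindent\textbf{Available results.} Two-sided bounds of Kolmogorov's type were
proved by Delarue and Menozzi \cite{DM} for Lipschitz drifts. Weak uniqueness
down to the exponent $1/3$, with counterexamples below it, is treated in
\cite{CM}. The density estimates in the present setting are due to Chaudru de
Raynal, Menozzi, Pesce and Zhang \cite{CMPZ}, who built on the non-degenerate
case \cite{MPZ}. The later works \cite{RZ,MP} on singular drifts take these
estimates as an input.

The obstacle in \cite{DM,MPZ,CMPZ} is that each convolution of two Gaussians
centred on a nonlinear flow multiplies the variance by a constant, so that the
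usual induction does not sum the parametrix series. The proof in \cite{CMPZ}
gets around this in several stages. The coefficients are smoothed, so that a
density exists. The series is truncated, and its remainder is estimated by
stochastic control. The resulting two-sided bounds are applied to an auxiliary
diffusion, whose Chapman--Kolmogorov identity then allows the series to be
summed and differentiated. Finally the smoothing is removed by compactness and
the uniqueness theorem of \cite{CM}.

\medskip
\noindent\textbf{Objective and strategy.} We show that these stages can be
dropped. The idea is to estimate a $k$-fold convolution in one step. Its
integration variables define a path that follows the flow except for $k$ jumps.
Gronwall's lemma, applied once to this path, loses a constant that does not
depend on $k$ (Lemma \ref{chain}). The whole series therefore converges with a
Gaussian bound, directly for the rough coefficients, and the gradient and
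H\"older estimates are read off from it. It\^o's formula identifies its sum with
the density of any weak solution, so uniqueness comes out of the proof. Apart
from elementary facts on ODEs, the proof of Theorem \ref{main} quotes only the
theorems of It\^o, Girsanov, Skorokhod (weak existence) and Schauder (fixed
point).

The other ingredients are adapted from earlier work. The Gaussian frozen along a
backward flow, and the lower bound by chaining along a controlled path, come
from \cite{DM,CMPZ}. Producing that path by a fixed point is a standard device
of control theory \cite[Chapter 3]{Co}. Parametrices built on a flow mollified
at a time-dependent scale appear in Kulik \cite{Ku}. Deriving uniqueness from
the parametrix goes back to Bass and Perkins \cite{BP}; see also
\cite{Me,Ku,CM}. For two factors, the splitting of the exponent used in Lemma
\ref{chain} occurs in \cite{RZ}. For the derivative in $x_2$ we use the
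classical method of difference quotients, as in \cite[Section 5.3]{CC}; related
Schauder estimates were obtained by Littlewood--Paley theory in \cite{HWZ}.

Section \ref{S2} contains the deterministic tools. Section \ref{S3} proves the
main result, Theorem \ref{main}. Section \ref{S4}, which is not needed for it,
proves the higher order estimates of Theorem \ref{higher}.

\subsection{Statement of main results}

Let $E_1=\R^d\times\{0\}$, $E_2=\{0\}\times\R^d$ and
$\Delta_\be f(\x)=f(\x+\be)-f(\x)$. Fix $\gamma\in(0,1]$ and $\kappa\ge1$. The
following are the assumptions of \cite{CMPZ}, with the H\"older norms written
out. They are required for all $t\ge0$ and all space variables.
\begin{itemize}
\item[\bf(H$_\sigma^\gamma$)] $\kappa^{-1}I\le\sigma\sigma^*\le\kappa I$ and
$|\Delta_\be\sigma|\le\kappa|\be|_\bd^\gamma$.
\item[\bf(H$_\F^\gamma$)] $|\F(t,0)|\le\kappa$. The matrix $\nabla_{x_1}F_2$
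exists, is bounded by $\kappa$, and belongs to a closed convex set $\cE$ of
matrices, all of which are invertible. For $|\be|\le1$,
\[
|\Delta_\be F_1|\le\kappa,\qquad
|\Delta_\be\nabla_{x_1}F_2|\le\kappa|\be|^\gamma\ \ (\be\in E_1),\qquad
|\Delta_\be F_2|\le\kappa|\be|^{\frac{1+\gamma}3}\ \ (\be\in E_2).
\]
\end{itemize}
Fix a smooth compactly supported probability density $\rho$ on $\R^{2d}$, and
let $\rho_\eps=\eps^{-2d}\rho(\cdot/\eps)$. For $r$ on either side of $\tau$,
define $\bth_{r,\tau}(\x)$ by
\begin{equation}\label{flow}
\partial_r\bth_{r,\tau}=\F^\tau(r,\bth_{r,\tau}),\quad \bth_{\tau,\tau}=\x,\qquad
\F^\tau(r,\cdot):=\big(F_1(r,\cdot)*\rho_1,\ F_2(r,\cdot)*\rho_{|r-\tau|^{3/2}}\big).
\end{equation}
For $s<t$, $\bth_{t,s}$ is the flow called $\wt\bth_{t,s}$ in \cite{CMPZ}.
Throughout, $T>0$ is fixed, $\Theta_T=(T,\kappa,d,\gamma,\cE)$, and
\[
0\le s<t\le T,\qquad h:=t-s .
\]

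\begin{theorem}\label{main}
Assume {\bf(H$_\sigma^\gamma$)} and {\bf(H$_\F^\gamma$)}. For every $(s,\x)$,
equation \eqref{SDE} has a weak solution with $\X_s=\x$, and it is unique in
law. The variable $\X_t$ has a density $p(s,\x;t,\y)$ which is continuous in
$(\x,\y)$. There are $C,\lambda\ge1$, depending only on $\Theta_T$ and, in
{\rm(iii)}, on $\eta$, such that for all $s<t$ and $\x,\x',\y$:
\begin{itemize}
\item[\rm(i)] (Two-sided estimates)
\[
C^{-1}g_{1/\lambda}\big(h,\bth_{t,s}(\x)-\y\big)\le p(s,\x;t,\y)
\le Cg_\lambda\big(h,\bth_{t,s}(\x)-\y\big).
\]
\item[\rm(ii)] (Gradient estimate in $x_1$)
\[
|\nabla_{x_1}p(s,\x;t,\y)|\le Ch^{-1/2}g_\lambda\big(h,\bth_{t,s}(\x)-\y\big).
\]
\item[\rm(iii)] (H\"older estimate in $\x$) For $k=0,1$ and $\eta\in(0,1)$,
\begin{multline*}
|\nabla^k_{x_1}p(s,\x;t,\y)-\nabla^k_{x_1}p(s,\x';t,\y)|\\
\le C|\x-\x'|_\bd^\eta\,h^{-\frac{k+\eta}2}
\Big(g_\lambda\big(h,\bth_{t,s}(\x)-\y\big)+g_\lambda\big(h,\bth_{t,s}(\x')-\y\big)\Big).
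\end{multline*}
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CMPZ}. There, (iii) is stated with the factor
$h^{-k/2-\eta}$, which follows from the above since $h\le T$.
\end{remark}

For $j=(j_1,j_2)$ write $D^j=\nabla_{x_1}^{j_1}\nabla_{x_2}^{j_2}$ and
$|j|=j_1+3j_2$. Consider the further conditions
\begin{align}
|\Delta_\be F_1|&\le\kappa|\be|_\bd^\gamma&&\text{for }|\be|\le1,\label{A1}\\
|\Delta_\be\sigma|+|\Delta_\be F_1|&\le\kappa|\be|^{\frac{1+\gamma}3}
&&\text{for }\be\in E_2,\ |\be|\le1.\label{A2}
\end{align}

\begin{theorem}\label{higher}
In the setting of Theorem \ref{main}, let either $j=(2,0)$ and \eqref{A1} hold,
or $j=(0,1)$ and \eqref{A1}--\eqref{A2} hold. Then $D^jp$ exists and, for
$\eta\in(0,\gamma)$,
\[
|D^jp(s,\x;t,\y)|\le Ch^{-|j|/2}g_\lambda\big(h,\bth_{t,s}(\x)-\y\big),
\]
\begin{multline*}
|D^jp(s,\x;t,\y)-D^jp(s,\x';t,\y)|\\
\le C|\x-\x'|_\bd^\eta\,h^{-\frac{|j|+\eta}2}
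\Big(g_\lambda\big(h,\bth_{t,s}(\x)-\y\big)+g_\lambda\big(h,\bth_{t,s}(\x')-\y\big)\Big),
\end{multline*}
where $C,\lambda$ depend only on $\Theta_T$ and, in the second bound, on $\eta$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{CMPZ}. For $j=(0,1)$, that theorem also
requires $\sigma$ to be $\alpha$-H\"older in $x_1$ with
$(1-\gamma)\vee\gamma<\alpha\le1$, and it covers
$\eta<(\alpha-\gamma)\wedge(\alpha+\gamma-1)$, a threshold which is at most
$\gamma$.
\end{remark}

The signs $\lesssim$, $\asymp$ and the letter $C$ refer to constants depending
on $\Theta_T$, on the fixed function $\rho$, and on the exponents and orders of
differentiation at hand. The parameter $\lambda\ge1$ has the same dependence and
may increase from one line to the next.

\section{Preliminaries}\label{S2}

Intersecting $\cE$ with a ball, we may take it compact. Then any weighted
average of values of $\nabla_{x_1}F_2$ lies in $\cE$ and has a uniformly bounded
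inverse. Cutting large increments into unit steps and using Taylor's formula in
$x_1$, we get (the time variable is omitted)
\begin{gather}
|F_1(\x)-F_1(\y)|\lesssim1+|\x-\y|,\qquad
|F_2(\x)-F_2(\y)|\lesssim|\x-\y|+|x_2-y_2|^{1/3},\label{lip}\\
|F_2(\x)-F_2(\y)-\nabla_{x_1}F_2(\y)(x_1-y_1)|
\lesssim|\x-\y|_\bd^{1+\gamma}+|x_2-y_2|,\label{taylor}\\
|a(\x)-a(\y)|+|\nabla_{x_1}F_2(\x)-\nabla_{x_1}F_2(\y)|
\lesssim|\x-\y|_\bd^\gamma.\label{hold}
\end{gather}
In \eqref{hold}, only the increment of $\nabla_{x_1}F_2$ for $\x-\y\in E_2$ with
$\delta:=|\x-\y|_\bd\le1$ needs comment. If $\be\in E_1$ and $|\be|=\delta$,
then by \eqref{taylor}
\[
\big(\nabla_{x_1}F_2(\x)-\nabla_{x_1}F_2(\y)\big)e_1
=\Delta_\be F_2(\x)-\Delta_\be F_2(\y)+O(\delta^{1+\gamma})=O(\delta^{1+\gamma}).
\]

\subsection{Equivalence of flows and the convolution inequality}

The oscillation of $F_2$ on a ball of radius $C|r-\tau|^{3/2}$ is
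$O(|r-\tau|^{(1+\gamma)/2})$. Hence, at time $r$,
\begin{equation}\label{moll}
|F_1^\tau-F_1|\lesssim1,\qquad |F_2^\tau-F_2|\lesssim|r-\tau|^{\frac{1+\gamma}2},
\qquad|\nabla\F^\tau|\lesssim|r-\tau|^{\frac\gamma2-1}.
\end{equation}
The last bound is integrable in $r$. So \eqref{flow} is well posed,
$\bth_{r,\tau}(\x)$ is jointly Borel, $\bth_{r,\tau}$ is a $C^1$
diffeomorphism, and Liouville's formula gives
\begin{equation}\label{jac}
|\log\det\nabla\bth_{s,t}|\lesssim h^{\gamma/2}.
\end{equation}

Call an absolutely continuous path $\phi$ an \emph{$h$-trajectory} if
$h\,|\dot\phi_r-\F(r,\phi_r)|_h\le K$ for almost every $r$. The constant $K$
will always depend on $\Theta_T$ only. By \eqref{moll},
$r\mapsto\bth_{r,\tau}(\x)$ is an $h$-trajectory on $\{|r-\tau|\le h\}$.

\begin{lemma}\label{gron}
On $[s,t]$, let $\psi$ be an $h$-trajectory and let $\phi$ be a concatenation of
$h$-trajectories with jumps $\bxi_1,\dots,\bxi_k$. For all $r,r'\in[s,t]$, with a
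constant independent of $k$,
\[
|\phi_r-\psi_r|_h\lesssim1+|\phi_{r'}-\psi_{r'}|_h+\sum_i|\bxi_i|_h .
\]
\end{lemma}

\begin{proof}
By \eqref{lip}, $h|\F(r,\x)-\F(r,\y)|_h\lesssim1+|\x-\y|_h$. So
$f(r)=|\phi_r-\psi_r|_h$ satisfies
\[
f(r)\le f(r')+\sum_i|\bxi_i|_h+2K+\frac Ch\Big|\int_{r'}^r(1+f(u))\dif u\Big|,
\]
and Gronwall's lemma applies on an interval of length $h$.
\end{proof}

Comparing $\bth_{\cdot,s}(\x)$ with $\bth_{\cdot,t}(\y)$, we obtain
\begin{equation}\label{equiv}
1+|\bth_{t,s}(\x)-\y|_h\asymp1+|\x-\bth_{s,t}(\y)|_h .
\end{equation}
It is therefore enough to prove both theorems with
$g_\lambda(h,\bth_{t,s}(\x)-\y)$ replaced by
\[
G_\lambda(s,\x;t,\y):=g_\lambda\big(h,\x-\bth_{s,t}(\y)\big).
\]
By a change of variables and \eqref{jac},
\begin{equation}\label{mass}
\int G_\lambda(s,\x;t,\y)\dif\x+\int G_\lambda(s,\x;t,\y)\dif\y\le C_\lambda .
\end{equation}

The next lemma is the key to the paper.

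\begin{lemma}[Convolution inequality]\label{chain}
For each $\lambda\ge1$ there are $\Lambda,C$, depending only on $\lambda$ and
$\Theta_T$, such that for all $k\ge1$ and $s=r_0<\dots<r_k=t$, with $\z_0=\x$
and $\z_k=\y$,
\[
\int\prod_{i=1}^kG_\lambda(r_{i-1},\z_{i-1};r_i,\z_i)\dif\z_1\cdots\dif\z_{k-1}
\le C^k\,G_\Lambda(s,\x;t,\y).
\]
\end{lemma}

\begin{proof}
Put $h_i=r_i-r_{i-1}$, $\bxi_i=\z_{i-1}-\bth_{r_{i-1},r_i}(\z_i)$ and
$S=\sum_i|\bxi_i|_{h_i}^2$. Let $\phi_s=\x$ and $\phi_r=\bth_{r,r_i}(\z_i)$ for
$r\in(r_{i-1},r_i]$. This path ends at $\y$ and is a concatenation of
$h$-trajectories with jumps $-\bxi_i$. By the Cauchy--Schwarz inequality,
\[
\sum_i|\bxi_i|_h\le\sum_i(h_i/h)^{1/2}|\bxi_i|_{h_i}\le S^{1/2}.
\]
Lemma \ref{gron} with $\psi=\bth_{\cdot,t}(\y)$ gives
$|\x-\bth_{s,t}(\y)|_h^2\le C_1(1+S)$, where $C_1$ does not depend on $k$. With
$\Lambda=2C_1\lambda$, and with the arguments of the factors omitted,
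\[
\prod_iG_\lambda=\e^{-S/(4\lambda)}\prod_iG_{2\lambda}
\le\e^{1/4}\,\e^{-|\x-\bth_{s,t}(\y)|_h^2/(2\Lambda)}\prod_iG_{2\lambda}.
\]
Choose $m$ with $h_m\ge h/k$, and bound the $m$-th factor of the last product by
$(k/h)^{2d}$. Integrate the other factors in the order
$\z_{m-1},\dots,\z_1$ and then $\z_m,\dots,\z_{k-1}$. At each step the variable
appears in one remaining factor only, so \eqref{mass} applies. The last product
thus has integral at most $C_{2\lambda}^{k-1}k^{2d}h^{-2d}\le C^kh^{-2d}$.
\end{proof}

\subsection{Gram matrix}

For a continuous path $\phi$ on $[s,t]$, set $A_r=\nabla_{x_1}F_2(r,\phi_r)$,
$a_r=a(r,\phi_r)$ and
\[
M_{s,r}=\begin{pmatrix}I\\-\int_s^rA_u\dif u\end{pmatrix},\qquad
\K_s[\phi]=2\int_s^tM_{s,r}\,a_r\,M_{s,r}^*\dif r,\qquad
\widehat\K[\phi]=\T_h^{-1}\K_s[\phi]\T_h^{-1}.
\]

\begin{lemma}\label{gram}
We have $C^{-1}I\le\widehat\K[\phi]\le CI$ and
$|\widehat\K[\phi]-\widehat\K[\psi]|\lesssim\sup_r|\phi_r-\psi_r|_\bd^\gamma$.
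\end{lemma}

\begin{proof}
For $\bxi\in\R^{2d}$ let $v(u)=\xi_1-\big(h^{-1}\int_s^{s+uh}A_r\dif r\big)^*\xi_2$.
Then
\[
\langle\widehat\K\bxi,\bxi\rangle=2\int_0^1\langle a_{s+uh}v(u),v(u)\rangle\dif u .
\]
The upper bound follows, and so does the second claim by \eqref{hold}. For
$u\le\frac12$ we have $v(u)-v(u+\frac12)=\frac12\bar A^*\xi_2$ with
$\bar A\in\cE$, whence $|\xi_2|^2\lesssim\int_0^1|v|^2$. Since
$|\xi_1|\lesssim|v(u)|+|\xi_2|$, the lower bound follows.
\end{proof}

\subsection{Control problem}

\begin{lemma}\label{control}
For all $\x,\y$ there is a Lipschitz path $\phi=(\phi^1,\phi^2)$ with
$\phi_s=\x$, $\phi_t=\y$ and, almost everywhere,
\[
\dot\phi^2_r=F_2(r,\phi_r),\qquad
|\dot\phi^1_r-F_1(r,\phi_r)|\lesssim h^{-1/2}\big(1+|\x-\bth_{s,t}(\y)|_h\big).
\]
\end{lemma}

\begin{proof}
The field $(F_1*\rho_1,F_2)$ is continuous in space and has linear growth. By
the Peano--Carath\'eodory theorem it has an integral curve $\chi$ on $[s,t]$
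with $\chi_t=\y$. We steer $\x$ onto this curve within a time $\ell\le h$, to be
chosen. Let $\bxi=\x-\chi_s$. For $\psi\in C([s,s+\ell];\R^{2d})$, with norm
$\|\psi\|=\sup_r|\psi_r|_\ell$, write
\[
F_2(r,\chi_r+\psi_r)-F_2(r,\chi_r)=A_r^\psi\psi^1_r+b_r^\psi,
\]
where
\[
A^\psi_r=\int_0^1\nabla_{x_1}F_2\big(r,\chi_r+(u\psi^1_r,\psi_r^2)\big)\dif u\in\cE,
\qquad b^\psi_r=F_2\big(r,\chi_r+(0,\psi^2_r)\big)-F_2(r,\chi_r).
\]
By \eqref{lip}, $|b^\psi_r|\lesssim\ell^{1/2}(\|\psi\|^{1/3}+\ell\|\psi\|)$. For
$v\in\R^d$ define a path $\zeta$ by
\[
\zeta^1_{s+u\ell}=(1-u)\xi_1+6u(1-u)v,\qquad
\zeta^2_r=\xi_2+\int_s^r\big(A^\psi_q\zeta^1_q+b^\psi_q\big)\dif q .
\]
The point $\zeta^2_{s+\ell}$ is an affine function of $v$. Its linear part lies
in $\ell\cE$, because $\int_0^16u(1-u)\dif u=1$. So exactly one $v$ gives
$\zeta_{s+\ell}=0$, and for this $v$
\[
\ell^{-1/2}|v|+\|\zeta\|\le C_1\big(|\bxi|_\ell+\|\psi\|^{1/3}+\ell\|\psi\|\big),
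\]
with $C_1$ independent of $\ell$. Take $\ell=h\wedge(2C_1)^{-1}$. Then
$\psi\mapsto\zeta$ maps the closed ball of radius $R=C_2(1+|\bxi|_\ell)$ into
itself if $C_2$ is large. This map is continuous by dominated convergence, and
the image of the ball is equi-Lipschitz. By Schauder's theorem it has a fixed
point $\psi$.

Extend $\psi$ by $0$ to $[s,t]$ and let $\phi=\chi+\psi$. Then $\phi$ joins $\x$
to $\y$, $\dot\phi^2=F_2(r,\phi)$, and
$|\dot\phi^1-F_1(r,\phi)|\lesssim|\dot\psi^1|+1+|\psi|\lesssim\ell^{-1/2}R$.
Finally $\ell\asymp h$ and $\chi$ is an $h$-trajectory, so
$R\lesssim1+|\x-\bth_{s,t}(\y)|_h$ by Lemma \ref{gron}.
\end{proof}

\section{Density bounds and proof of the main theorem}\label{S3}

For kernels $Q,Q'$ we write
\[
(Q\otimes Q')(s,\x;t,\y)=\int_s^t\!\!\int Q(s,\x;r,\z)Q'(r,\z;t,\y)\dif\z\dif r,
\qquad Q_{s,t}f(\x)=\int Q(s,\x;t,\y)f(\y)\dif\y .
\]
The operators of the kernels $p$ and $\wt p$ below are denoted by $P_{s,t}$ and
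$\wt P_{s,t}$. We also set
$[f]_\eta=\sup_{\x\ne\x'}|f(\x)-f(\x')|/|\x-\x'|_\bd^\eta$.

\subsection{The frozen Gaussian density}

Let $\cN(\K,\cdot)$ be the centred Gaussian density on $\R^{2d}$ with covariance
$\K$. Given $(t,\y)$, write $\bth_r=\bth_{r,t}(\y)$, and let
$A_r,a_r,\K_s,\widehat\K$ be computed along this path. Define
\[
\wt p(s,\x;t,\y):=\cN(\K_s,\x-\bth_s)=h^{-2d}\cN(\widehat\K,\w),\qquad
\w:=\T_h^{-1}(\x-\bth_s).
\]
On the convex set of matrices allowed by Lemma \ref{gram}, $D^j\cN(\K,\w)$ and
its derivative in $\K$ are $O(\e^{-|\w|^2/(2\lambda)})$. In particular
\begin{equation}\label{proxy}
\wt p\gtrsim G_{1/\lambda},\qquad|D^j\wt p|\lesssim h^{-|j|/2}G_\lambda .
\end{equation}

Let $\bA_s=\left(\begin{smallmatrix}0&0\\A_s&0\end{smallmatrix}\right)$. Since
$\partial_sM_{s,r}=\bA_sM_{s,r}$, for almost every $s$ we have
\[
\dot\K_s=-2\begin{pmatrix}a_s&0\\0&0\end{pmatrix}+\bA_s\K_s+\K_s\bA_s^* .
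\]
The Gaussian identities $\partial_\K\cN=\frac12\nabla^2\cN$ and
$\K\nabla\cN(\K,\z)=-\z\,\cN(\K,\z)$, together with $\tr\bA_s=0$, then give
\[
\partial_s\wt p=-\tr(a_s\nabla^2_{x_1}\wt p)
-\big\langle\F^t(s,\bth_s)+\bA_s(\x-\bth_s),\nabla\wt p\big\rangle .
\]
Thus $(\partial_s+\cL_s)\wt p=H$ for almost every $s$, where
\begin{align*}
H(s,\x;t,\y):={}&\tr\big[(a(s,\x)-a_s)\nabla^2_{x_1}\wt p\big]
+\big\langle F_1(s,\x)-F_1^t(s,\bth_s),\nabla_{x_1}\wt p\big\rangle\\
&+\big\langle F_2(s,\x)-F_2^t(s,\bth_s)-A_s(\x-\bth_s)_1,\nabla_{x_2}\wt p\big\rangle .
\end{align*}
By \eqref{lip}--\eqref{moll}, the three coefficients are at most
$C(1+|\w|^2)$ times $h^{\gamma/2}$, $1$ and $h^{(1+\gamma)/2}$ respectively. So,
summing over $j\in\{(2,0),(1,0),(0,1)\}$,
\begin{equation}\label{Hform}
H=h^{\frac\gamma2-1-2d}\sum_jc_j(\w)\cdot D^j\cN(\widehat\K,\w),\qquad
|c_j(\w)|\lesssim1+|\w|^2,
\end{equation}
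where $c_j$ also depends on $s,t,\y$. Consequently
\begin{equation}\label{Hbound}
|H|\lesssim h^{\frac\gamma2-1}G_\lambda .
\end{equation}
Both $\wt p$ and $H$ are continuous in $\y$, because $F_1$ enters their
dependence on $\y$ only through $F_1*\rho_1$.

The following lemma says that $\wt p$ is an approximate identity. Only the case
$j=0$ is needed for Theorem \ref{main}.

\begin{lemma}\label{dirac}
Let $\eta\in(0,\gamma]$ and $\y_0=\bth_{s,t}^{-1}(\x)$. Then
\[
\big|D^j\wt P_{s,t}f(\x)-\mathbf 1_{\{j=0\}}f(\y_0)\big|
\lesssim h^{\frac{\eta-|j|}2}\big(\|f\|_\infty+[f]_\eta\big).
\]
\end{lemma}

\begin{proof}
Differentiate under the integral, and then substitute
$\y=\y(\w):=\bth_{s,t}^{-1}(\x-\T_h\w)$. This gives
\[
D^j\wt P_{s,t}f(\x)=h^{-|j|/2}\int(D^j\cN)\big(\widehat\K(\w),\w\big)\,f(\y(\w))\,J(\w)\dif\w,
\]
where $\widehat\K(\w)=\widehat\K[\bth_{\cdot,t}(\y(\w))]$, and
$|J-1|\lesssim h^{\gamma/2}$ by \eqref{jac}. The paths $\bth_{\cdot,t}(\y(\w))$
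and $\bth_{\cdot,t}(\y_0)$ differ by $\T_h\w$ at time $s$. By Lemma \ref{gron},
their $|\cdot|_\bd$-distance is at most $Ch^{1/2}(1+|\w|)$ on all of $[s,t]$.
Hence
\[
|\widehat\K(\w)-\widehat\K(0)|\lesssim h^{\gamma/2}(1+|\w|),\qquad
|f(\y(\w))-f(\y_0)|\lesssim[f]_\eta h^{\eta/2}(1+|\w|).
\]
So we may replace $\widehat\K(\w)$, $f(\y(\w))$ and $J$ by $\widehat\K(0)$,
$f(\y_0)$ and $1$, at the stated cost. It remains to note that
$\int D^j\cN(\widehat\K(0),\w)\dif\w=\mathbf 1_{\{j=0\}}$.
\end{proof}

\subsection{The parametrix series: upper bound, gradient and H\"older estimates}

Write $H^{\otimes k}$ as a single integral over $s<r_1<\dots<r_{k-1}<t$ and
$\z_1,\dots,\z_{k-1}$. By \eqref{Hbound}, Lemma \ref{chain} and Dirichlet's
integral,
\begin{equation}\label{Hk}
|H^{\otimes k}|\le C^k\,\frac{\Gamma(\gamma/2)^k}{\Gamma(k\gamma/2)}\,
h^{\frac{k\gamma}2-1}G_\Lambda,
\end{equation}
with the same $\Lambda$ for all $k$. Therefore $\cH:=\sum_{k\ge1}H^{\otimes k}$
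converges, and $|\cH|\lesssim h^{\gamma/2-1}G_\Lambda$. We \emph{define}
\begin{equation}\label{pdef}
p:=\wt p+\wt p\otimes\cH .
\end{equation}

\begin{proposition}\label{upper}
The kernel $p$ is continuous in $(\x,\y)$ and satisfies
$|p-\wt p|\lesssim h^{\gamma/2}G_\lambda$. It obeys the upper bound in
{\rm(i)} and the estimates {\rm(ii)} and {\rm(iii)} of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Fix $s,t,\y$ and abbreviate $G_\lambda(\x)=G_\lambda(s,\x;t,\y)$. We have
$p=\wt p+\int_s^tV_r\dif r$, where
$V_r(\x)=\int\wt p(s,\x;r,\z)\cH(r,\z;t,\y)\dif\z$ is smooth in $\x$. By
\eqref{proxy} and Lemma \ref{chain} with two factors,
\begin{equation}\label{Vr}
|D^jV_r(\x)|\lesssim(r-s)^{-|j|/2}(t-r)^{\frac\gamma2-1}G_\lambda(\x).
\end{equation}
For $|j|\le1$ this is integrable in $r$. We get the bound on $p-\wt p$, the
upper bound, and (ii).

Next, let $\tau=r-s$. If $|\x-\x'|_\bd\le\sqrt\tau$, then
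$|\x-\x'|_h\le|\x-\x'|_\tau\le|\x-\x'|_\bd/\sqrt\tau\le1$, so
$G_\lambda\lesssim G_{2\lambda}(\x)$ on the segment $[\x,\x']$. Use \eqref{Vr}
with the mean value theorem in this case, and with the triangle inequality
otherwise. For $\eta\in(0,1]$ this gives
\begin{equation}\label{VrH}
|D^jV_r(\x)-D^jV_r(\x')|\lesssim|\x-\x'|_\bd^\eta\,(r-s)^{-\frac{|j|+\eta}2}
(t-r)^{\frac\gamma2-1}\big(G_{2\lambda}(\x)+G_{2\lambda}(\x')\big).
\end{equation}
This is integrable in $r$ when $|j|\le1$ and $\eta<1$. The same argument with
$\tau=h$ applies to $\wt p$, and (iii) follows.

Finally, \eqref{pdef} gives $p=\wt p+p\otimes H$. For fixed $r$, the integral
$\int p(s,\x;r,\z)H(r,\z;t,\y)\dif\z$ is continuous in $\y$ by dominated
convergence. By Lemma \ref{chain} it is at most $C(t-r)^{\gamma/2-1}h^{-2d}$. So
$p$ is continuous in $\y$, and jointly continuous by (iii).
\end{proof}

\subsection{The Duhamel representation and weak well-posedness}

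\begin{proposition}\label{ident}
Equation \eqref{SDE} has a weak solution from every $(s,\x)$, unique in law. It
is a Markov process with transition density $p$.
\end{proposition}

\begin{proof}
\emph{Existence.} By Skorokhod's theorem, an SDE has a weak solution if its
coefficients are Borel, continuous in space, and of linear growth uniformly in
time (see \cite{HS}). Apply this with drift $(F_1*\rho_1,F_2)$. Since
$\sigma^{-1}(F_1-F_1*\rho_1)$ is bounded, Girsanov's theorem yields a solution
of \eqref{SDE}.

\emph{Marginals.} Let $\X$ be any weak solution on $[s,T]$, with any initial
law, and let $s<t'<t$. On $[s,t']$, the process $\wt p(r,\X_r;t,\y)$ is the
smooth function $\cN$ of the continuous semimartingale $(\K_r,\X_r-\bth_r)$, and
$\sigma^*\nabla_{x_1}\wt p$ and $H$ are bounded. It\^o's formula gives
\[
\E\,\wt p(t',\X_{t'};t,\y)=\E\,\wt p(s,\X_s;t,\y)+\int_s^{t'}\E H(r,\X_r;t,\y)\dif r .
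\]
Integrate in $\y$ against a bounded Lipschitz function $f$, and let
$t'\uparrow t$. Linear growth of $\F^t$ gives
$|\bth_{t',t}^{-1}(\x)-\x|\lesssim(t-t')(1+|\x|)$. So, by Lemma \ref{dirac},
$\wt P_{t',t}f(\X_{t'})\to f(\X_t)$ almost surely and boundedly. With
\eqref{Hbound} and \eqref{mass} we obtain
\begin{equation}\label{duh}
\E f(\X_t)=\E\,\wt P_{s,t}f(\X_s)+\int_s^t\E\,H_{r,t}f(\X_r)\dif r .
\end{equation}
Both sides are integrals of $f$ against finite signed measures, so \eqref{duh}
holds for every bounded Borel $f$. We may therefore apply it to $H_{r,t}f$ at
time $r$, and iterate:
\[
\E f(\X_t)=\E\Big(\wt p+\sum_{k=1}^{n-1}\wt p\otimes H^{\otimes k}\Big)_{s,t}f(\X_s)
+\int_s^t\E\,(H^{\otimes n})_{r,t}f(\X_r)\dif r .
\]
The last term tends to $0$ by \eqref{Hk} and \eqref{mass}. Thus
$\E f(\X_t)=\E P_{s,t}f(\X_s)$.

\emph{Uniqueness.} Let $s\le s'<t$. Conditioned on an event of positive
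probability observed by time $s'$, the process $(\X_r)_{r\ge s'}$ is still a
weak solution. The previous step then gives
$\E[f(\X_t)\mid\mathcal F_{s'}]=P_{s',t}f(\X_{s'})$, which determines all
finite-dimensional distributions.
\end{proof}

In particular, for $s<r<t$,
\begin{equation}\label{CK}
p\ge0,\qquad p(s,\x;t,\y)=\int p(s,\x;r,\z)\,p(r,\z;t,\y)\dif\z .
\end{equation}
These hold first for almost every $\y$, and then for every $\y$ by continuity.

\subsection{Derivation of the lower bound}

By \eqref{proxy} and Proposition \ref{upper},
$p\ge C^{-1}G_{1/\lambda}-Ch^{\gamma/2-2d}$. Hence for every $L$ there are
$c_L,\delta_L>0$ such that
\begin{equation}\label{near}
p(s,\x;t,\y)\ge c_Lh^{-2d}\qquad\text{if }\ |\x-\bth_{s,t}(\y)|_h\le L
\ \text{ and }\ h\le\delta_L .
\end{equation}

Now let $s,t,\x,\y$ be arbitrary. Put $R=1+|\x-\bth_{s,t}(\y)|_h$ and take the
path $\phi$ of Lemma \ref{control}. For an integer $n\ge R^2$, set $\delta=h/n$,
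$t_i=s+i\delta$ and
\[
B_i=\{\z:|\z-\phi_{t_i}|_\delta\le1\}.
\]
Since $h^{-1/2}R\le\delta^{-1/2}$, the path $\phi$ is a $\delta$-trajectory, with
a constant independent of $n$. Apply Lemma \ref{gron} on $[t_{i-1},t_i]$ to
$\phi$ and $\bth_{\cdot,t_i}(\z')$. It gives $L=L(\Theta_T)$ such that
\[
|\z-\bth_{t_{i-1},t_i}(\z')|_\delta\le L\qquad(\z\in B_{i-1},\ \z'\in B_i).
\]
Choose $n=\lceil R^2+T/\delta_L\rceil$, so that $\delta\le\delta_L$ and
$n\lesssim R^2$. Each $B_i$ has volume $c\,\delta^{2d}$ with $c=c(d)$. Iterate
\eqref{CK}, restrict the $i$-th integral to $B_i$, and use \eqref{near}:
\[
p(s,\x;t,\y)\ge(c_L\delta^{-2d})^n(c\,\delta^{2d})^{n-1}
\ge h^{-2d}\e^{-CR^2}\gtrsim G_{1/\lambda}(s,\x;t,\y).
\]
Together with Propositions \ref{upper} and \ref{ident} and with \eqref{equiv},
this completes the proof of Theorem \ref{main}.\qed

\section{Higher order estimates}\label{S4}

We now prove Theorem \ref{higher}. Its assumptions for one value of $\gamma$
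imply them for all smaller values, and $\eta<\gamma$, so we may take $\gamma<1$.
The main step is an estimate without Gaussian weights.

\begin{proposition}\label{unw}
Under the assumptions of Theorem \ref{higher}, for every continuous $f$ with
$\|f\|_\infty\le1$ and every $\eta\in(0,\gamma)$,
\[
\|D^jP_{s,t}f\|_\infty+h^{\eta/2}[D^jP_{s,t}f]_\eta\lesssim h^{-|j|/2}.
\]
\end{proposition}

Both cases use the following form of \eqref{pdef}:
\begin{equation}\label{Pform}
P_{s,t}f=\wt P_{s,t}f+\int_s^t\wt P_{s,r}\cH_{r,t}f\dif r,\qquad
\|\cH_{r,t}f\|_\infty\lesssim(t-r)^{\frac\gamma2-1}\|f\|_\infty .
\end{equation}

\subsection{Second order derivatives in the non-degenerate direction}

\begin{proof}[Proof of Proposition \ref{unw} for $j=(2,0)$]
For $|\w-\w'|_\bd\le1$, each of the three coefficients in \eqref{Hform} satisfies
\[
|c(\w)-c(\w')|\lesssim(1+|\w|)\,|\w-\w'|_\bd^\gamma .
\]
For the first two this follows from \eqref{hold} and \eqref{A1}. For the third,
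\eqref{taylor} and \eqref{hold} bound the increment of the coefficient of
$\nabla_{x_2}\wt p$ in $H$ by a constant times
$|\x-\x'|_\bd^{1+\gamma}+|x_2-x_2'|+|\x-\bth_s|_\bd^\gamma|x_1-x_1'|$.

Fix $\beta\in(\eta,\gamma)$. Using \eqref{Hbound} when $|\w-\w'|_\bd>1$, we
deduce
\[
|H(s,\x;t,\y)-H(s,\x';t,\y)|\lesssim|\x-\x'|_\bd^\beta\,h^{\frac{\gamma-\beta}2-1}
\big(G_\lambda(s,\x;t,\y)+G_\lambda(s,\x';t,\y)\big).
\]
Hence $[H_{s,t}\varphi]_\beta\lesssim h^{(\gamma-\beta)/2-1}\|\varphi\|_\infty$
for bounded $\varphi$. Since $\cH=H+H\otimes\cH$, the same bound holds for
$\cH_{s,t}$. By Lemma \ref{dirac}, $U_r=\wt P_{s,r}\cH_{r,t}f$ then satisfies
\[
\|D^{i}U_r\|_\infty\lesssim(r-s)^{\frac{\beta-|i|}2}(t-r)^{\frac{\gamma-\beta}2-1}
\qquad\text{for every multi-index }i\ne0 .
\]
As in \eqref{VrH}, this gives
$[\nabla^2_{x_1}U_r]_\eta\lesssim(r-s)^{(\beta-\eta)/2-1}(t-r)^{(\gamma-\beta)/2-1}$.
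The bounds on $\|\nabla^2_{x_1}U_r\|_\infty$ and $[\nabla^2_{x_1}U_r]_\eta$ are
integrable in $r$, and \eqref{Pform} with \eqref{proxy} gives the result.
\end{proof}

\subsection{Gradient bound in the degenerate direction}

\begin{proof}[Proof of Proposition \ref{unw} for $j=(0,1)$]
\emph{Step 1: reduction to smooth data.} The coefficients $\F*\rho_\eps$ and
$\sigma*\rho_\eps$ satisfy all the assumptions uniformly for small $\eps$. They
converge uniformly to $\F$ and $\sigma$, which are now continuous in space. The
corresponding laws are therefore tight, and each limit point solves the
martingale problem of \eqref{SDE}. By uniqueness, the semigroups converge
pointwise on bounded continuous functions. The desired bounds pass to pointwise
limits by the Arzel\`a--Ascoli theorem.

So we may assume that $f\in C_b^\infty$ and that the spatial derivatives of $\F$
and $\sigma$ of every order $\ge1$ are bounded. It is then classical
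\cite[Chapter 2]{Kr} that $u_r=P_{r,t}f$ has bounded spatial derivatives,
uniformly in $r$, and solves $\partial_ru+\cL_ru=0$ in time-integrated form. In
particular
\[
N:=\sup_{0\le r<t}(t-r)^{3/2}\|\nabla_{x_2}u_r\|_\infty<\infty .
\]

\emph{Step 2: differences.} Let $\square_\be$ denote either $\Delta_\be$ with
$\be\in E_2$, or $\Delta_\be^2$ with $\be\in\R^{2d}$. By \eqref{proxy},
$\|\square_\be\wt P_{s,r}\varphi\|_\infty\lesssim
\min\big(1,|\be|_\bd^2/(r-s)\big)\|\varphi\|_\infty$. So \eqref{Pform} gives
\begin{equation}\label{smooth}
\|\square_\be P_{s,t}\varphi\|_\infty\lesssim|\be|_\bd^\beta\,h^{-\beta/2}\|\varphi\|_\infty,
\qquad0<\beta<2 .
\end{equation}
Take $\be\in E_2$ with $|\be|_\bd\le\sqrt T$, and let $m=(s+t)/2$. The translate
$u(\cdot+\be)$ solves the backward equation for the operator $\cL^\be$ with
translated coefficients. By It\^o's formula,
\[
\Delta_\be u_s=P_{s,m}\Delta_\be u_m+\int_s^mP_{s,r}R_r\dif r,\qquad
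R_r=(\cL_r^\be-\cL_r)\,u_r(\cdot+\be).
\]
By \eqref{smooth},
$\|\Delta_\be u_m\|_\infty\lesssim|\be|_\bd^{1+\gamma}h^{-(1+\gamma)/2}$. By
\eqref{A2} and {\bf(H$_\F^\gamma$)}, all coefficients of $\cL^\be-\cL$ are
$O(|\be|_\bd^{1+\gamma})$. The bounds already proved on $\nabla_{x_1}u$ and
$\nabla^2_{x_1}u$ then give
$\|R_r\|_\infty\lesssim|\be|_\bd^{1+\gamma}(1+N)h^{-3/2}$ for $r\le m$. Applying
\eqref{smooth} with $\beta=2+\eta-\gamma$, we obtain
\begin{equation}\label{mixed}
\|\square_{\be'}\Delta_\be u_s\|_\infty\lesssim
M\,|\be'|_\bd^{2+\eta-\gamma}|\be|_\bd^{1+\gamma},\qquad
M:=(1+N)\,h^{-\frac{3+\eta}2}.
\end{equation}

\emph{Step 3: the gradient.} By \eqref{mixed},
$\|\Delta_\be^2u_s\|_\infty\lesssim M|\be|^{1+\eta/3}$. Summing the identity
$\Delta_\be-2\Delta_{\be/2}=\Delta^2_{\be/2}$ over dyadic scales gives
\begin{equation}\label{dy}
\|\Delta_\be u_s-\langle\be,\nabla u_s\rangle\|_\infty\lesssim M|\be|^{1+\eta/3}.
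\end{equation}
Take $|\be|=\delta h^{3/2}$ with $\delta\le1$. Since $\|u_s\|_\infty\le1$,
\[
h^{3/2}\|\nabla_{x_2}u_s\|_\infty\le C\delta^{-1}+C(1+N)\delta^{\eta/3}.
\]
This holds for all $s<t$. Choosing $\delta$ small, we get $N\lesssim1$.

\emph{Step 4: its H\"older norm.} Let $v=\nabla_{x_2}u_s$. For
$|\be'|_\bd\le\sqrt T$, use \eqref{mixed} and \eqref{dy} with all $\be\in E_2$
such that $|\be|_\bd=|\be'|_\bd$. This gives
$\|\Delta^2_{\be'}v\|_\infty\lesssim M|\be'|_\bd^\eta$. For larger $\be'$ the
same bound follows from Step 3. Now
$2\Delta_{\be'}=\Delta_{2\be'}-\Delta_{\be'}^2$ and $|2\be'|_\bd\le2|\be'|_\bd$,
so $2[v]_\eta\le2^\eta[v]_\eta+CM$. As $[v]_\eta$ is finite and $\eta<1$, we
conclude that $[v]_\eta\lesssim h^{-(3+\eta)/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{higher}}

The Gaussian weights are recovered by interpolation. Let
\[
v(\w)=h^{2d}\,p\big(s,\bth_{s,t}(\y)+\T_h\w;t,\y\big).
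\]
By Proposition \ref{upper},
$|v|+|\nabla_{w_1}v|\lesssim\e^{-|\w|^2/(2\lambda)}$. With $m=(s+t)/2$,
\eqref{CK} gives $p(s,\cdot\,;t,\y)=P_{s,m}\,p(m,\cdot\,;t,\y)$, and
$p(m,\cdot\,;t,\y)\lesssim h^{-2d}$. So Proposition \ref{unw} shows that $D^jv$
exists and that $[D^jv]_\beta\lesssim1$ for each $\beta\in(0,\gamma)$.

Each entry of $D^jv$ is the derivative, along a coordinate vector $\be$, of a
function $\bar v$ which is either $v$ or an entry of $\nabla_{w_1}v$. For
$\delta\in(0,1]$,
\[
|\partial_\be\bar v(\w)|\le\delta^{-1}|\Delta_{\delta\be}\bar v(\w)|+C\delta^{\beta/3}
\lesssim\delta^{-1}\e^{-|\w|^2/(4\lambda)}+\delta^{\beta/3}.
\]
Taking $\beta=\gamma/2$ and $\delta=\e^{-|\w|^2/(8\lambda)}$, we get
$|D^jv(\w)|\lesssim\e^{-c|\w|^2}$ with $c=c(\Theta_T)>0$. Finally, for
$\eta<\beta<\gamma$,
\[
|D^jv(\w)-D^jv(\w')|\le\big([D^jv]_\beta|\w-\w'|_\bd^\beta\big)^{\eta/\beta}
\big(|D^jv(\w)|+|D^jv(\w')|\big)^{1-\eta/\beta}.
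\]
Returning to the variable $\x$ and using \eqref{equiv} gives both estimates.\qed

\end{document}
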